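# Absence of a stable fixed point and existence of ferromagnetic order in random-anisotropy magnets with a generic random-axis distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $m$-component random anisotropy model with a generic distribution of easy axes. Earlier two-loop calculations, for cubic symmetry and $m=2,3$, found no stable accessible fixed point, which was taken as evidence against long-range order. We show analytically that no physical fixed point is stable at any order of the $\varepsilon$ or $\sqrt\varepsilon$ expansion. This holds for every $m\ge2$ and every irreducible symmetry group. We then prove, without replicas or perturbation series, that the three-dimensional lattice model is nevertheless ferromagnetic at weak disorder and low temperature. The proof covers every trimodal distribution except the purely isotropic one.

## I. Introduction

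Quenched disorder that couples to the orientation of spins can change both the critical behavior of a magnet and its low-temperature phase. The standard example is the random anisotropy model (RAM) [1,2],

$$
\mathcal H=-J\sum_{\langle x,y\rangle}S_x\cdot S_y-D\sum_x(\hat n_x\cdot S_x)^2 . \tag{1}
$$

Here $S_x$ are unit $m$-component spins on a hypercubic lattice, $J,D>0$, and the unit axes $\hat n_x$ are drawn independently from a distribution $p$. Common choices are the isotropic distribution $p_i$, the cubic distribution $p_c$ concentrated on the coordinate axes, and the trimodal mixture

$$
p=q\,p_i+(1-q)\,p_c . \tag{2}
$$

Renormalization group (RG) studies began with Aharony [3], who found no accessible stable fixed point (FP) at one loop. Five-loop calculations support this for $p_i$, whereas $p_c$ leads to the random Ising universality class [6]. A generic distribution with cubic symmetry requires five couplings [4–6], and it destabilizes the random Ising FP [6]. A new stable FP was reported in Ref. [7]. Shapoval, Dudka, Fedorenko and Holovatch [8] traced that claim to incorrect RG functions. Solving the resummed two-loop equations for $m=2,3$, they found no FP that is both stable and accessible. To our knowledge, this is the highest order at which the full five-coupling problem has been analyzed.

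The low-temperature phase is less well understood. For $p_i$, the Imry–Ma argument [9] excludes ferromagnetism in $d=3$. Reference [8] suggested that order is also absent for a generic distribution, while noting that its method cannot decide this. Berzin, Morosov and Sigov [10] argued, by second-order perturbation theory and a domain estimate, that an anisotropic $p$ generates an effective anisotropy which sustains order. Simulations find a ferromagnet for $p_c$ [11]. The closest rigorous result we know is Crawford's proof of order in the XY model with a uniaxial random field [12]. We know of no such proof for the RAM with the distribution (2).

Here we obtain two results.

1. **No physical FP is stable, to all orders in $\varepsilon=4-d$** (Theorem 1). This holds for all $m\ge2$ and all irreducible symmetries, with any number of couplings.
2. **The three-dimensional model (1), (2) is ferromagnetic** for every $m\ge2$ and $q<1$, at small $D/J$ and low temperature (Theorem 2). This disproves the suggestion of Ref. [8] and establishes the ordering predicted in Ref. [10].

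Section II introduces the effective Hamiltonian and its physical region. Section III derives the flow equations, which are analyzed in Sec. IV. Section V treats the lattice model, and Sec. VI gives our conclusions. Three estimates are proved in the Appendices.

## II. Effective $\phi^4$ Hamiltonian

Let the model be invariant, on average, under a group $G\subset O(m)$ that acts irreducibly on $\mathbb R^m$. This is the usual condition for all components to become critical together. It implies that every invariant symmetric matrix is a multiple of the identity $I$.

Symmetric $m\times m$ matrices form a space of dimension $N=m(m+1)/2$, with scalar product $\langle X,Y\rangle=\operatorname{tr}XY$. We write $\operatorname{Tr}$ for the trace of an operator on this space. Introduce replicas $\phi^\alpha$, $\alpha=1,\dots,n$, and put $X_\alpha=\phi^\alpha\phi^{\alpha T}$ and $X=\sum_\alpha X_\alpha$. The quartic part of the effective Hamiltonian is

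$$
\mathcal U=\frac1{4!}\sum_\alpha\langle X_\alpha,\Lambda X_\alpha\rangle-\frac18\langle X,\Delta X\rangle ,\qquad n\to0 . \tag{3}
$$

The operator $\Lambda$ is given by a totally symmetric four-index tensor, and $\Delta$ is the covariance of the random mass matrix. We allow all $G$-invariant couplings $g=(\Lambda,\Delta)$.

For cubic symmetry, the five couplings of Ref. [8] are recovered from

$$
\begin{aligned}
6\Lambda_{ijkl}&=v(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+3y\,\delta_{ijkl},\\
-6\Delta_{ijkl}&=u\,\delta_{ij}\delta_{kl}+w\,\delta_{ijkl}+\tfrac z2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{aligned} \tag{4}
$$

Being a covariance, the bare $\Delta$ is positive semidefinite. The same is true of the renormalized coupling in the massive scheme. Indeed, in the paramagnetic phase the zero-momentum connected correlator of $\phi_i^\alpha\phi_j^\alpha\phi_k^\beta\phi_l^\beta$, $\alpha\ne\beta$, equals the volume times the sample-to-sample covariance of the susceptibilities $\chi_{ij}$ and $\chi_{kl}$. The renormalized $\Delta$ is a positive multiple of this covariance (compare Ref. [13]).

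Other schemes differ from the massive one by higher-order terms, after a rescaling of the couplings. We therefore call a family of FPs $g^*(\varepsilon)\to0$ *physical* if

$$
\Delta^*\ge-o(\varepsilon+|g^*|)\qquad(\varepsilon\to0^+). \tag{5}
$$

Every FP that describes the critical limit of the paramagnet has this property. In the notation (4), $\Delta\ge0$ means $z\le0$, $w+z\le0$ and $mu+w+z\le0$. The stable "polymer" FP of Ref. [8] violates the last inequality.

We call the disorder *generic* if the bare $\Delta$ is positive definite on traceless matrices. This holds whenever $p$ has a component with a density, and in particular for (2) with $q>0$.

## III. Field-theory approach

Let $l$ be the logarithm of the length scale. With the usual normalization of the couplings, the one-loop flow of a quartic potential is [14,15]

$$
\dot{\mathcal U}\equiv d\mathcal U/dl=\varepsilon\,\mathcal U-\tfrac12\operatorname{tr}(\mathcal U'')^2 .
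$$

Diagonalize $\Delta=\sum_i d_i\,E_i\otimes E_i$ with orthonormal symmetric matrices $E_i$, and define

$$
VY=\sum_i d_iE_iYE_i,\qquad L_iY=E_iY+YE_i,\qquad Q=\sum_i d_iL_i\Delta L_i .
$$

The $(\alpha,\beta)$ block of the Hessian of (3) is

$$
\tfrac12\delta_{\alpha\beta}(\Lambda X_\alpha-\Delta X)-\sum_i d_i(E_i\phi^\alpha)(E_i\phi^\beta)^T .
$$

Hence

$$
\operatorname{tr}(\mathcal U'')^2=\sum_\alpha\Big[\tfrac14|\Lambda X_\alpha-\Delta X|^2-\langle\Lambda X_\alpha-\Delta X,VX_\alpha\rangle\Big]+\tfrac14\langle X,QX\rangle .
$$

Separating the one- and two-replica terms and setting $n=0$, we obtain

$$
\langle Y,\dot\Lambda Y\rangle=\varepsilon\langle Y,\Lambda Y\rangle-3|\Lambda Y|^2+12\langle\Lambda Y,VY\rangle\qquad(Y=\phi\phi^T), \tag{6}
$$

$$
\dot\Delta=\mathcal A\Delta+\Delta\mathcal A+Q,\qquad \mathcal A=\tfrac\varepsilon2-\Lambda+2V . \tag{7}
$$

For example, (4) and (7) give $\dot z=\varepsilon z-\frac16[(m+4)z^2+12uz+4vz+4wz]$, in agreement with Ref. [8].

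The $\beta$-function is $-\dot g$. A FP is stable if all eigenvalues $\omega$ of $\partial\beta/\partial g$ have positive real parts. At any higher loop order, $\beta$ acquires a remainder $R$ with

$$
R=O\big(|g|^2(|g|+\varepsilon)\big),\qquad \partial_gR=O\big(|g|(|g|+\varepsilon)\big). \tag{8}
$$

This is the only property of the higher orders that we use.

## IV. RG analysis

Put $\tau=\operatorname{Tr}\Lambda$ and $t=\operatorname{Tr}\Delta$.

**Theorem 1.** *Let $m\ge2$. There is a constant $\kappa>0$, depending only on $m$, for which the following statements hold.*

*(a) For $\varepsilon\ge0$, every one-loop FP with $\Delta\ge0$, other than $g=0$ at $\varepsilon=0$, has an eigenvalue $\omega\le-\kappa(\varepsilon+t)/N<0$.*

*(b) For $\varepsilon>0$, a one-loop trajectory with generic initial disorder converges to no FP, stable or unstable.*

*(c) At every loop order, every physical family of FPs has an eigenvalue with $\operatorname{Re}\omega\le-\kappa\varepsilon/(2N)$ for all sufficiently small $\varepsilon>0$.*

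Invariant traces are a known tool for bounding FPs of pure systems [15]. For the disordered system we combine the flow of $\tau$ with that of $\det\Delta$.

### A. One-loop approximation

**Lemma 1.** *There is $\kappa>0$ such that, whenever $\varepsilon\ge0$ and $\Delta>0$, at least one of the following inequalities holds:*

$$
\operatorname{Tr}\Delta^{-1}\dot\Delta\ge\kappa(\varepsilon+t),\qquad\qquad \dot\tau\le-\kappa(\varepsilon+t)^2 . \tag{9}
$$

*Proof.* Irreducibility gives $\Lambda I=(\tau/m)I$, $VI=(t/m)I$ and $\Delta I=aI$ for some $a>0$. Choose $E_0=I/\sqrt m$ and put

$$
b=\sum_{i\ne0}d_i=t-a,\qquad \rho^2=\sum_{i\ne0}d_i^2,\qquad \sigma^2=\rho^2-\frac{b^2}{N-1}.
$$

Then $\rho\le b\le\sqrt{N-1}\,\rho$.

*Flow of the determinant.* Since $\operatorname{Tr}V=(ma+t)/2$, Eq. (7) gives

$$
\operatorname{Tr}\Delta^{-1}\dot\Delta=N\varepsilon-2\tau+2(ma+t)+\sum_{ijk}c_{ijk}^2\frac{d_id_j}{d_k},
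$$

where $c_{ijk}=\langle E_k,L_iE_j\rangle$ is totally symmetric.

We have $c_{0jk}=2\delta_{jk}/\sqrt m$, so the terms containing an index $0$ sum to $\frac4m[(2N-1)a+\rho^2/a]$. In the remaining terms we symmetrize and use

$$
\frac{d_id_j}{d_k}+\frac{d_jd_k}{d_i}+\frac{d_kd_i}{d_j}\ge d_i+d_j+d_k .
$$

The completeness relation $\sum_jE_jYE_j=\frac12(Y^T+I\operatorname{tr}Y)$ gives $\sum_{j,k\ne0}c_{ijk}^2=m+2-8/m$ for $i\neq0$. The remaining terms therefore sum to at least $(m+2-8/m)b$. Altogether,

$$
\operatorname{Tr}\Delta^{-1}\dot\Delta\ge2(\theta-\tau), \tag{10}
$$

$$
\theta=\frac{N\varepsilon}2+\Big(3m+3-\frac2m\Big)a+\frac{2\rho^2}{ma}+\Big(\frac m2+2-\frac4m\Big)b\ \ge\ \varepsilon+t .
$$

*Flow of the trace.* Average (6) over a standard Gaussian vector $\phi$. Total symmetry of $\Lambda$ implies $\operatorname{Tr}\Lambda V=\operatorname{Tr}\Lambda\Delta$, and we obtain

$$
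\dot\tau=\varepsilon\tau-2\operatorname{Tr}\Lambda^2-\frac{\tau^2}m+8\operatorname{Tr}\Lambda\Delta+\frac{4t\tau}m . \tag{11}
$$

Set $M=m(m+2)$ and write $\Lambda=\frac\tau M(I\otimes I+2)+\Lambda_4$, where $\Lambda_4I=0$ and $\operatorname{Tr}\Lambda_4=0$. With $\lambda^2=\operatorname{Tr}\Lambda_4^2$ and $\lambda\ge0$,

$$
\operatorname{Tr}\Lambda^2=\frac{3\tau^2}M+\lambda^2,\qquad \operatorname{Tr}\Lambda\Delta\le\frac\tau M[(m+2)a+2b]+\lambda\sigma .
$$

Since $-2\lambda^2+8\lambda\sigma\le8\sigma^2$, it follows that

$$
-M\dot\tau\ge\Pi(\tau)\equiv(m+8)\tau^2-\big[M\varepsilon+12(m+2)a+4(m+6)b\big]\tau-8M\sigma^2 . \tag{12}
$$

*Comparison.* Appendix A shows that $\Pi(\theta)\ge c\,\theta^2$, with $c>0$ depending only on $m$. The function $\Pi(\tau)/\tau^2$ increases for $\tau>0$. For $\tau\ge(1-\eta)\theta$ it is therefore at least

$$
m+8-\frac{m+8-c}{(1-\eta)^2},
$$

which exceeds $c/2$ for a sufficiently small fixed $\eta>0$. In this range (12) gives the second inequality in (9). For $\tau<(1-\eta)\theta$, Eq. (10) gives the first. ∎

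*Proof of Theorem 1(a).* If $\varepsilon=t=0$, then $\Delta=0$, and (11) forces $\Lambda=0$. We may thus assume $\varepsilon+t>0$. By Lemma 1, $\Delta$ is singular at the FP. Let $P\neq0$ be the projector onto its kernel.

Multiplying the FP equation (7) by $P$ on both sides gives $PQP=0$. Each term of $Q$ is positive semidefinite, so $\Delta L_iP=0$ whenever $d_i>0$. These symmetric operators $L_i$ therefore commute with $P$, and $QP=0$. Equation (7) then gives $\Delta\mathcal AP=0$, so $\mathcal A$ also commutes with $P$.

In the linearized flow, the block $Y=P\,\delta\Delta\,P$ consequently obeys the closed equation

$$
\dot Y=\mathcal LY=\mathcal AY+Y\mathcal A+2\sum_id_iL_iYL_i .
$$

Each eigenvalue of $\mathcal L$ equals $-\omega$ for some stability eigenvalue $\omega$. Moreover, $\mathcal L$ is self-adjoint for the scalar product $\operatorname{Tr}YY'$.

Now apply Lemma 1 to the invariant couplings $(\Lambda,\Delta+sP)$ with $s\to0^+$. There $\dot\tau=O(s)$, so the first inequality in (9) must hold. Also $\dot\Delta=O(s)$ and $(\Delta+sP)^{-1}=P/s+O(1)$. In the limit we obtain

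$$
\operatorname{Tr}(P\,\mathcal LP)\ge\kappa(\varepsilon+t).
$$

By the Rayleigh principle, $\mathcal L$ has an eigenvalue of at least $\kappa(\varepsilon+t)/\operatorname{Tr}P\ge\kappa(\varepsilon+t)/N$. ∎

*Proof of Theorem 1(b).* Let $\mathcal T(l,l')$ be the invertible evolution operator generated by $\mathcal A$. Then

$$
\Delta(l)=\mathcal T(l,0)\Delta(0)\mathcal T(l,0)^T+\int_0^l\mathcal T(l,l')Q(l')\mathcal T(l,l')^T\,dl' .
$$

If $Q$ is evaluated on the positive part of $\Delta$, this formula gives $\Delta(l)\ge0$. By uniqueness, that solution is the true one.

By symmetry, $\mathcal T$ preserves the traceless subspace, so $\Delta$ remains positive definite there. Since $\langle I,QI\rangle=4\operatorname{Tr}\Delta^2>0$, we have $\Delta(l)>0$ for all $l>0$.

If the trajectory converged, then $\dot\tau\to0$. Lemma 1 would give $d\ln\det\Delta/dl\ge\kappa\varepsilon$ for all large $l$, which contradicts convergence. ∎

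### B. Higher orders

*Proof of Theorem 1(c).* Suppose the statement fails along a sequence $\varepsilon\to0$, and put $s=\varepsilon+|g^*|$. Along a subsequence, $(g^*,\varepsilon)/s$ converges to a point $(\hat g,\hat\varepsilon)\ne0$.

The one-loop $\beta$-function is homogeneous of degree two in $(g,\varepsilon)$. By (8), $\hat g$ is therefore a one-loop FP at $\hat\varepsilon\ge0$, and by (5), $\hat\Delta\ge0$. The stability matrices divided by $s$ converge to the one-loop matrix at $(\hat g,\hat\varepsilon)$.

By part (a), the limiting matrix has an eigenvalue at most $-\kappa(\hat\varepsilon+\hat t)/N<0$. Continuity of eigenvalues gives a contradiction. ∎

The case $\hat\varepsilon=0$ includes FPs of order $\sqrt\varepsilon$, such as the random Ising FP, and those of any other fractional order. For $p=p_c$, an additional reflection symmetry keeps $z=0$, so the instability of the random Ising FP is not excited. This agrees with Ref. [6].

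## V. Low-temperature phase in three dimensions

We now return to the lattice model (1) on $\mathbb Z^3$. Apart from $m$, $p$ and $G$, the notation of this section is independent of Secs. II–IV. An overbar denotes the disorder average. For unit vectors $u$, define

$$
W(u)=\overline{(\hat n\cdot u)^4}-\min_{|u'|=1}\overline{(\hat n\cdot u')^4}.
$$

We assume that $p$ is invariant under a finite irreducible group $G$, that the zeros of $W$ form a single $G$-orbit $\mathcal M$, and that

$$
W(u)\ge c\,\operatorname{dist}(u,\mathcal M)^2 . \tag{13}
$$

For a distribution invariant under all signed permutations, $\overline{(\hat n\cdot u)^4}=\text{const}+b_4\sum_iu_i^4$. The assumptions then hold whenever $b_4\ne0$:

- If $b_4>0$, $\mathcal M$ consists of the $2^m$ diagonals, and $\sum_iu_i^4-\frac1m\ge\frac1m\sum_i(|u_i|-m^{-1/2})^2$.
- If $b_4<0$, $\mathcal M$ consists of the $2m$ axis directions, and $1-\sum_iu_i^4\ge1-\max_i|u_i|$.

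The trimodal distribution has $b_4=(1-q)/m$.

**Theorem 2.** *Let $m\ge2$, let $p$ satisfy these assumptions, and let $\eta>0$. There is $D_0>0$ such that the following holds for $0<D/J\le D_0$ and $k_BT\le D^3/J^2$. Let $\Omega$ be any cube whose side is a multiple of $\lfloor J/D\rfloor$, with all exterior spins fixed to $s_*\in\mathcal M$. Then*

$$
\frac1{|\Omega|}\sum_{x\in\Omega}\overline{\langle S_x\cdot s_*\rangle}\ge1-\eta .
$$

The bound is uniform in $\Omega$, so there is a spontaneous magnetization close to each direction in $\mathcal M$.

The proof removes the short-scale response to disorder by a change of variables, an idea used by Crawford for random fields [12]. It then applies a Peierls argument in which spins and disorder are transformed together, following Ding and Zhuang [16] (see also Ref. [17]).

### A. Effective Hamiltonian

Set $J=1$, $\beta=1/k_BT$, $\ell=\lfloor1/D\rfloor$ and $r=\lfloor\ell^{1/10}\rfloor$. Positive constants $c,C$ do not depend on $D$, $\beta$ or $\Omega$.

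Tile $\mathbb Z^3$ by boxes of side $\ell$, compatibly with $\Omega$. Two boxes *touch* if they meet at a face, edge or corner. Connectedness and distance for sets of boxes refer to this adjacency. Fix a box $B_0\subset\Omega$, and call a finite connected set $A$ of boxes *admissible* if $\operatorname{dist}(B_0,A)\le|A|$. There are at most $e^{C\nu}$ admissible sets of $\nu$ boxes.

Put $h_x=\hat n_x\hat n_x^T-I/m$ in $\Omega$ and $h_x=0$ outside. Irreducibility gives $\overline{h_x}=0$. Let $h^\circ$ equal $h$ at sites farther than $r+1$ from all other boxes, and zero elsewhere. With the lazy random walk operator $\mathsf P=1+\nabla^2/12$, define

$$
\psi=\frac1{12}\sum_{j<r}\mathsf P^jh^\circ,\qquad \xi=h-h^\circ+\mathsf P^rh^\circ .
$$

Then $h=-\nabla^2\psi+\xi$, $|\psi|\le Cr$ and $|\xi|\le C$. Within a box, $\psi$ and $\xi$ depend only on the axes in that box. The field $\psi$ vanishes at sites adjacent to other boxes.

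Let $\nabla_i$ denote a forward difference, and define

$$
f(M,u)=Mu-(u\cdot Mu)u,\qquad f_{x,i}=f\big(\nabla_i\psi_x,\tfrac12(S_x+S_{x+e_i})\big).
$$

Sum by parts and use $\nabla_iS_x\perp S_x+S_{x+e_i}$. Up to a constant, this gives the exact decomposition $\mathcal H=\sum_BH_B$, where

$$
H_B=\sum_{x\in B}\Big\{\sum_{i=1}^3\Big[\tfrac12|\nabla_iS_x-2Df_{x,i}|^2-2D^2|f_{x,i}|^2\Big]-D\,S_x\cdot\xi_xS_x\Big\}. \tag{14}
$$

Introduce new unit spins $U_x$ through the bijection

$$
S_x=e^{2D\psi_x}U_x\big/|e^{2D\psi_x}U_x| . \tag{15}
$$

We shall compare $H_B$ with the nonrandom, nonnegative energy

$$
F_B(U)=\sum_{x\in B}\Big[\tfrac12\sum_i|\nabla_iU_x|^2+g_rD^2W(U_x)\Big],\qquad g_r=\frac16\sum_{j<2r}\mathsf P^j(0,0). \tag{16}
$$

Transience of the walk gives $\frac16\le g_r\le C$. The potential in (16) is the induced anisotropy of Ref. [10]. We write $F_A=\sum_{B\in A}F_B$.

Given elements $\gamma_B\in G$, a superscript $\gamma$ denotes the model in which the axes in each box $B$ are replaced by $\gamma_B\hat n_x$. Let $Z$ be the partition function. The next two lemmas hold with disorder probability tending to one as $D\to0$, uniformly in $\Omega$, $B_0$ and $\beta$.

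**Lemma 2** (Appendix B). *There are nonrandom constants $b_B$ such that, for all admissible $A$, all $\gamma$ and all spin configurations,*

$$
\sum_{B\in A}\big|H_B^\gamma-b_B-F_B(U)\big|\le\ell^{-1/100}\big(F_A(U)+\ell|A|\big). \tag{17}
$$

*Here $U$ is defined by (15) with $\psi^\gamma$.*

**Lemma 3** (Appendix C). *Let $A$ be admissible. Let $\gamma$ equal the identity on all but finitely many boxes and change value only across faces of boxes in $A$. Simultaneously for all such pairs,*

$$
|\ln Z^\gamma-\ln Z|\le C\beta\ell^{3/4}|A| . \tag{18}
$$

From now on we fix a disorder realization for which both lemmas hold.

### B. Contours

Consider a box, or a $3\times3\times3$ block of boxes. Let $U_{\rm av}$ be the mean of $U$ there, and let $s\in\mathcal M$ be closest to $U_{\rm av}$. The Poincaré inequality gives $\sum|U-U_{\rm av}|^2\le C\ell^2\sum|\nabla U|^2$. Also $|U_{\rm av}-s|\le|U_{\rm av}-U_x|+\operatorname{dist}(U_x,\mathcal M)$ at every site. Together with (13), these imply

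$$
D^2\sum_x|U_x-s|^2\le CF, \tag{19}
$$

where $F$ is the energy (16) of the box or block. For a single box, we call $s=s_B$ its *phase*.

Fix a small $\delta>0$. Call $B$ *good* if the block centered on it has $F\le\delta\ell$, and *bad* otherwise. Apply (19) to the block and to each of its boxes. For small $\delta$, this shows that a good box has the same phase as every box touching it. Subsequent constants may depend on $\delta$, but the constant in (19) does not.

We use one standard topological fact [18]. If $A$ is finite and connected, then within each face-connected component of its complement, the boxes touching $A$ form a connected set.

Put $K=\lceil(\ln\ell)^2\rceil$. Group the bad boxes into classes by joining any two at distance at most $K$. There are only finitely many bad boxes, because $U=s_*$ outside $\Omega$.

Suppose that $B_0$ is bad or that $s_{B_0}\ne s_*$. Then some class $\Gamma$ satisfies $\operatorname{dist}(B_0,\Gamma)\le|\Gamma|$. This is immediate if $B_0$ is bad. Otherwise, the connected cluster of phase $s_{B_0}$ containing $B_0$ is finite. The boxes touching it from the exterior are bad, connected and surround $B_0$, so their class has the required property.

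Let $A_k$ be the set of boxes within distance $k$ of $\Gamma$, and put $E_k=F_{A_k}(U)$. All boxes of $A_K\setminus\Gamma$ are good. Hence

$$
E_1\ge\frac{\delta\ell|\Gamma|}{27},\qquad E_K\le E_1+(2K+1)^3\delta\ell|\Gamma|\le CK^3E_1 .
$$

Some $k$ with $K/2\le k<K$ must therefore satisfy

$$
E_{k+1}-E_k\le C\,\frac{\ln K}K\,E_k . \tag{20}
$$

Set $A=A_k$ and $A^+=A_{k+1}$. Both sets are admissible, and

$$
E_{k+1}\ge c\,\ell K^{-3}|A^+| . \tag{21}
$$

The layer $A^+\setminus A$ consists of good boxes. Within each component of the complement of $A$, this layer is connected and thus has a single phase, which we call the label of the component. Let $s_0$ be the label of the unbounded component.

On each component, choose a constant $\gamma\in G$ that maps its label to $s_0$. Take $\gamma=1$ if the label is already $s_0$, and also on $A$. Making all choices by fixed rules, we have assigned a pair $(A,\gamma)$ to the configuration. There are at most $e^{C\nu}$ possible pairs with $|A|=\nu$.

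### C. Energy gain

Choose a cutoff $0\le\chi_x\le1$ with $|\nabla\chi|\le C/\ell$. Let it vanish within lattice distance $\ell/3$ of $A$ and equal one beyond distance $2\ell/3$, with distances in the maximum norm. Define

$$
v_x=s_0+\chi_x(\gamma_xU_x-s_0).
$$

This operation preserves the boundary condition. To see this, start from a box outside $\Omega$ and follow a half-line of boxes that stays outside $\Omega$. All these boxes have phase $s_*$. If the starting box lies in $A^+$ or in a bounded component, the half-line contains a layer box of the unbounded component, so $s_0=s_*$. A bounded component containing the starting box likewise has label $s_*$, so $\gamma=1$ there. In every case $v=s_*$ outside $\Omega$.

For a layer box $B$, we have $|\gamma_xU_x-s_0|=|U_x-s_B|$. Thus (19) gives

$$
\sum_{x\in B}\Big(\sum_i|\nabla_iv_x|^2+D^2|v_x-s_0|^2\Big)\le CF_B(U). \tag{22}
$$

To restore unit length we use the averaged projection of Ref. [19]. For $|\pi|<1/2$, let $\Pi_\pi(v)$ be the point where the ray from $\pi$ through $v$ meets the unit sphere. This map fixes unit vectors and satisfies

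$$
|\Pi_\pi v-\Pi_\pi v'|\le C\min\big(1,|v-v'|/|v-\pi|\big).
$$

For $m\ge2$, the mean over $\pi$ of the squared right-hand side is at most

$$
C|v-v'|^2\ln\big(2+|v-v'|^{-1}\big)\le C\big(|v-v'|^2+\ell^{-4}\big)\ln\ell .
$$

Also $W(\Pi_\pi v)\le C|v-s_0|^2$. Hence, for some $\pi$, the configuration $U'=\Pi_\pi v$ satisfies

$$
F_{A^+}(U')\le C\ln\ell\,\big(E_{k+1}-E_k+|A^+|/\ell\big)=o(1)\,E_{k+1}. \tag{23}
$$

Here we used $F_A(U')=0$ and (20)–(22).

Let $S'$ correspond to $U'$ through (15) with $\psi^\gamma$. For $B\notin A^+$, the axes in $B$ and all spins entering $H_B$ have been transformed by the same element of $G$. Therefore $H^\gamma_B(S')=H_B(S)$. On $A^+$, apply Lemma 2 to both configurations. Since $\ell^{-1/100}K^3\to0$, Eqs. (21) and (23) give

$$
\mathcal H^\gamma(S')\le\mathcal H(S)-\tfrac12E_{k+1}\le\mathcal H(S)-c\,\ell K^{-3}|A| . \tag{24}
$$

### D. Peierls estimate

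Fix a pair $(A,\gamma)$ and the spins outside $A^+$. With normalized spin measures, the weight of the configurations producing this pair is at most $e^{-\beta H_0}$, where $H_0$ is their infimum energy.

Now transform the spins outside $A^+$ by $\gamma$. By (24), the conditional minimum of $\mathcal H^\gamma$ is at most $H_0-c\ell K^{-3}|A|$. Moving every free spin in $A^+$ by at most $1/\beta$ from the minimizer changes $\beta\mathcal H^\gamma$ by at most $C\ell^3|A|$. This neighborhood has measure at least $\beta^{-C\ell^3|A|}$.

The transformation of the remaining spins preserves their measure. Integrating over them, we bound the Gibbs probability of the pair by

$$
\exp\big(-c\beta\ell K^{-3}|A|+C\ell^3|A|\ln\beta\big)\,\frac{Z^\gamma}Z\le e^{-\beta|A|}.
$$

The last inequality holds for small $D$, by Lemma 3 and $\beta\ge\ell^3$.

The sum over all pairs is at most $\sum_{\nu\ge1}e^{(C-\beta)\nu}$, which tends to zero. Thus $B_0$ is good and has phase $s_*$ with joint disorder and Gibbs probability tending to one. On this event, (19) and $|S_x-U_x|\le CDr$ give

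$$
\ell^{-3}\sum_{x\in B_0}|S_x-s_*|^2\le C\delta+o(1),
$$

with $C$ independent of $\delta$. Choose first $\delta$ and then $D$ small, and average over $B_0\subset\Omega$. This proves Theorem 2. ∎

## VI. Conclusions

We have shown that the RAM with generic disorder has no stable physical FP at any order of the expansion about four dimensions. The result holds for all $m\ge2$ and all irreducible symmetries.

This does not imply a loss of order. The three-dimensional model with any trimodal distribution with $q<1$ is ferromagnetic at weak disorder and low temperature. Since the magnetization vanishes at high temperature, the model has a phase transition.

Some questions remain open. Theorem 1 concerns FPs that approach the Gaussian point as $\varepsilon\to0$. For FPs that might exist only at finite $\varepsilon$, the resummed calculation of Ref. [8] remains the available evidence. Theorem 2 does not cover the isotropic distribution or strong disorder, and we have not estimated $D_0$. Neither theorem determines whether the transition is of first order or is controlled by a nonperturbative FP.

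## Appendix A

Here we prove $\Pi(\theta)\ge c\theta^2$. By homogeneity we set $\rho=1$, so that $1\le b\le\sqrt{N-1}$ and $\sigma^2\le1$. From (10) and (12),

$$
\Pi(\theta)=\theta\,\Theta-8M\sigma^2,\qquad \Theta=\frac{m^2(m+5)}4\varepsilon+c_1a+\frac{c_2}a+c_3b,
$$

where

$$
c_1=3m^2+15m-2-\frac{16}m,\qquad c_2=\frac{2(m+8)}m,\qquad c_3=\frac{m^2}2+2m-12-\frac{32}m .
$$

Minimizing each expression over $a$ gives

$$
\theta\ge2\sqrt{6+\frac6m-\frac4{m^2}}+\frac m2+2-\frac4m,\qquad \Theta\ge2\sqrt{c_1c_2}+c_3b .
$$

- For $m=2$, we have $\theta>6.6$, $\Theta>35.7-22b>0$ and $\sigma^2=1-b^2/2$. Hence $\Pi(\theta)>171.6-145.2\,b+32b^2$. This decreases on $[1,\sqrt2]$ and exceeds $30$ at $b=\sqrt2$.
- For $m=3$, we have $\theta>7.6$ and $\Theta\ge\frac23\sqrt{4268}-\frac{73}6\sqrt5>16$. Hence $\theta\Theta>121>8M=120$.
- For $m=4$, we have $\theta>8$ and $\Theta\ge2\sqrt{612}-12>37$. Hence $\theta\Theta>296>8M=192$.
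- For $m\ge5$, we have $c_1c_2\ge6(m+5)^2$ and $c_3\ge m^2/2+2m-18.4>0$. Thus $\theta>(m+12)/2$ and $\Theta>m(m+13)/2$. The product of these bounds exceeds $8M$ because $m^2-7m+92>0$.

In each case, $\Pi(\theta)$ is bounded below by a positive constant. When $\varepsilon+a+1/a$ is large, both $\theta$ and $\Theta$ are comparable to it, while $b$ and $\sigma$ remain bounded. Therefore $\Pi(\theta)/\theta^2$ is bounded below by a positive constant.

## Appendix B

Here we prove Lemma 2.

*Expansion.* The map $(M,u)\mapsto e^Mu/|e^Mu|$ is smooth, and its $M$-derivative at zero is $f(M,u)$. Since $|D\psi|\le CDr\ll1$, Taylor expansion gives

$$
\begin{aligned}
f_{x,i}&=f(\nabla_i\psi_x,U_x)+O(r|\nabla_iU_x|+Dr^2),\\
\nabla_iS_x-2Df_{x,i}&=\nabla_iU_x+O(Dr|\nabla_iU_x|+D^2r^2),\\
S_x\cdot\xi_xS_x&=U_x\cdot\xi_xU_x+4D\,f(\psi_x,U_x)\cdot f(\xi_x,U_x)+O(D^2r^2).
\end{aligned}
$$

Substitution into (14) yields

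$$
H_B=\sum_{x\in B}\Big[\tfrac12\sum_i|\nabla_iU_x|^2-D\,U_x\cdot\xi_xU_x-D^2Y_x(U_x)\Big]+O\big(Dr^3(F_B+\ell)\big), \tag{B1}
$$

where

$$
Y_x(u)=2\sum_i|f(\nabla_i\psi_x,u)|^2+4f(\psi_x,u)\cdot f(\xi_x,u).
$$

On the unit sphere, $Y_x$ is a homogeneous quartic form with coefficients $O(r^2)$. It depends only on axes in $B$ within distance $r+1$ of $x$.

For $x\in\Omega$ farther than $2r+3$ from other boxes, independence of the axes gives

$$
\overline{Y_x(u)}=\frac16\left[\frac{(1-\mathsf P^r)^2+2(1-\mathsf P^r)\mathsf P^r}{1-\mathsf P}\right]\!(0,0)\ \overline{|f(h,u)|^2}=g_r\,[\text{const}-W(u)].
$$

We used $|f(h,u)|^2=(\hat n\cdot u)^2-(\hat n\cdot u)^4$. The other $O(r\ell^2)$ sites of the box contribute $O(r^3)$ to (B1), which is within the stated error. Boxes outside $\Omega$ satisfy $H_B=F_B$ exactly.

*Fluctuations.* The remaining random term is $-D\sum_{x\in B}\langle\Xi_x,U_x^{\otimes4}\rangle$. Here $\Xi_x$ is the symmetric tensor of the quartic form

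$$
(u\cdot\xi_xu)|u|^2+D\big(Y_x-\overline{Y_x}\big)(u).
$$

Let $\mathcal K=-\nabla_B^2+D^2$, where $\nabla_B^2$ is the Neumann Laplacian of the box, and put $\zeta_B=D^3\langle\Xi,\mathcal K^{-1}\Xi\rangle$. Since $\langle U^{\otimes4},\mathcal KU^{\otimes4}\rangle\le C(F_B+\ell)$, the Cauchy–Schwarz inequality gives

$$
|H_B-b_B-F_B|\le CDr^3(F_B+\ell)+C\sqrt{\ell\zeta_B(F_B+\ell)} . \tag{B2}
$$

The variables $\zeta_B$ are independent for different boxes and are unchanged by any $\gamma$.

To bound them, suppose a random vector $z$ satisfies $\overline{e^{\langle v,z\rangle}}\le e^{\langle v,\Sigma v\rangle/2}$ for all $v$. A Hubbard–Stratonovich transformation gives

$$
\overline{\exp\frac{\langle z,\mathcal K^{-1}z\rangle}{4\operatorname{Tr}\Sigma\mathcal K^{-1}}}\le\det\Big(1-\frac{\Sigma\mathcal K^{-1}}{2\operatorname{Tr}\Sigma\mathcal K^{-1}}\Big)^{-1/2}\le\sqrt2 . \tag{B3}
$$

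The $j$th largest eigenvalue of $\mathcal K^{-1}$ is at most $C\ell^2j^{-2/3}$. We apply (B3) to each component of the two parts of $\Xi$.

1. Write $\xi=Rh$ within the box, where $\|R\|\le2$. Hoeffding's inequality allows $\Sigma=RR^T$. Its trace is at most $C(r\ell^2+\ell^3\mathsf P^{2r}(0,0))\le C\ell^3r^{-3/2}$. Consequently
$$
\operatorname{Tr}\Sigma\mathcal K^{-1}\le C\ell^2\sum_{j\le C\ell^3r^{-3/2}}j^{-2/3}\le C\ell^3r^{-1/2}.
$$
2. The variables $D(Y_x-\overline{Y_x})$ are $O(Dr^2)$ and split into $O(r^3)$ families of independent variables. The Hölder and Hoeffding inequalities allow $\Sigma=CD^2r^7$ times the identity. Thus $\operatorname{Tr}\Sigma\mathcal K^{-1}\le CD^2r^7\ell^3\le C\ell^3r^{-1/2}$.

Combining the finitely many components by Hölder's inequality gives $\overline{\exp(cr^{1/2}\zeta_B)}\le C$. Therefore

$$
\operatorname{Prob}\Big(\sum_{B\in A}\zeta_B>r^{-1/4}|A|\Big)\le\big(Ce^{-cr^{1/4}}\big)^{|A|}.
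$$

The sum of these probabilities over admissible sets tends to zero. Outside the exceptional event, summing (B2) and applying Cauchy–Schwarz bounds the left side of (17) by $Cr^{-1/8}(F_A+\ell|A|)$. This proves Lemma 2 for small $D$.

## Appendix C

Here we prove Lemma 3 by adapting the multiscale argument of Refs. [20,21].

Suppose $\gamma$ and $\gamma'$ differ on $\mu$ boxes. Condition on the axes in all other boxes. By $G$-invariance of $p$, the difference $\ln Z^\gamma-\ln Z^{\gamma'}$ has conditional mean zero. Changing one axis changes it by at most $2\beta D$. The bounded-differences inequality [22] gives

$$
\operatorname{Prob}\big(|\ln Z^\gamma-\ln Z^{\gamma'}|>u\big)\le2\exp\Big(-\frac{u^2}{2\beta^2\ell\mu}\Big). \tag{C1}
$$

Fix $|A|=\nu$, so that $\gamma$ jumps across at most $6\nu$ faces. Group the boxes into nested cubes of side $2^j$. On each cube, let $\gamma^{(j)}$ be the most frequent value of $\gamma$, with ties broken by a fixed rule. Then $\gamma^{(0)}=\gamma$, and $\gamma^{(j)}=1$ for large $j$.

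*Size of an increment.* Consider a cube of side $L$ containing $I$ jumps. Join each pair of its boxes by a path that adjusts one coordinate at a time. Each face is crossed by at most $CL^4$ paths, so at most $CL^4I$ pairs have different values. It follows that at most $CLI$ boxes differ from the most frequent value.

If $\gamma^{(j)}\ne\gamma^{(j+1)}$ somewhere in a cube of side $2^{j+1}$, then at least half of one subcube differs from the value of the larger cube. That cube therefore contains at least $c4^j$ jumps. Hence there are at most $C\nu4^{-j}$ such cubes, and the two functions differ on at most $C\nu2^j$ boxes. Only levels with $4^j\le C\nu$ contribute.

*Number of increments.* Each of these cubes contains a box of $A$. Some walk from $B_0$ of length at most $3\nu$ visits all of $A$. List one box from each cube in the order of this walk. The successive displacements form at most $C\nu4^{-j}$ integer vectors of total length at most $C\nu$. Counting such lists, together with the values of $\gamma^{(j)}$ on the subcubes, gives at most $\exp[C(j+1)\nu4^{-j}]$ possibilities.

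The pair $(\gamma^{(j)},\gamma^{(j+1)})$ is determined by these data at levels $j$ and above. The number of such pairs therefore obeys a bound of the same form.

*Summation.* Apply (C1) with $u=\beta\ell^{3/4}\nu2^{-j/4}$. For large $\ell$, the probability that some increment at level $j$ exceeds this value is at most

$$
2\exp\big[C(j+1)\nu4^{-j}-c\,\ell^{1/2}\nu2^{-3j/2}\big]\le2\exp\big(-c'\ell^{1/2}\nu^{1/4}\big).
$$

There are $O(\ln2\nu)$ contributing levels, so the sum over $j$ and $\nu$ tends to zero. Outside this exceptional event, adding the increments gives (18).

## References

1. R. Harris, M. Plischke, and M. J. Zuckermann, Phys. Rev. Lett. **31**, 160 (1973).
2. M. Dudka, R. Folk, and Yu. Holovatch, J. Magn. Magn. Mater. **294**, 305 (2005).
3. A. Aharony, Phys. Rev. B **12**, 1038 (1975).
4. D. Mukamel and G. Grinstein, Phys. Rev. B **25**, 381 (1982).
5. A. L. Korzhenevskii and A. A. Luzhkov, Sov. Phys. JETP **67**, 1229 (1988).
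6. P. Calabrese, A. Pelissetto, and E. Vicari, Phys. Rev. E **70**, 036104 (2004).
7. V. V. Dubs, V. V. Prudnikov, and P. V. Prudnikov, Theor. Math. Phys. **190**, 359 (2017).
8. D. Shapoval, M. Dudka, A. A. Fedorenko, and Yu. Holovatch, arXiv:1910.14461.
9. Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
10. A. A. Berzin, A. I. Morosov, and A. S. Sigov, arXiv:1611.07948.
11. J. J. Ruiz-Lorenzo, M. Dudka, and Yu. Holovatch, arXiv:2112.13461.
12. N. Crawford, arXiv:1208.3149; N. Crawford and W. M. Ruszel, arXiv:2111.00241.
13. A. Aharony and A. B. Harris, Phys. Rev. Lett. **77**, 3700 (1996).
14. E. Brézin, J. C. Le Guillou, and J. Zinn-Justin, Phys. Rev. B **10**, 892 (1974).
15. S. Rychkov and A. Stergiou, SciPost Phys. **6**, 008 (2019); M. Hogervorst and C. Toldo, arXiv:2010.16222.
16. J. Ding and Z. Zhuang, arXiv:2110.04531.
17. Y. Chen, J. Zhou, R. Liu, and H.-J. Zhou, arXiv:2507.11445.
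18. J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields **104**, 467 (1996); Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
19. R. Hardt, D. Kinderlehrer, and F.-H. Lin, Commun. Math. Phys. **105**, 547 (1986).
20. J. T. Chalker, J. Phys. C **16**, 6615 (1983).
21. D. S. Fisher, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 863 (1984).
22. C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.
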